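\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Recognizing quasi-parity, perfectly contractile\\ and strongly perfect graphs is coNP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two non-adjacent vertices form an even pair when all chordless paths between them have even length. Quasi-parity, strict quasi-parity and perfectly contractile graphs are three nested classes of perfect graphs defined through the even pairs of their induced subgraphs. A graph is strongly perfect when each of its induced subgraphs has a stable set meeting all maximal cliques. These four classes were introduced between 1984 and 1990, and the complexity of recognizing them has been open. We prove that all four recognition problems are coNP-hard, and that the first two are coNP-complete. The first three remain hard for graphs with no odd hole, no antihole and no odd prism, and the fourth remains hard for weakly chordal graphs. The reductions use one composition, in which the line graph of a forest is attached to a thickened clique. It confines every long hole, antihole and prism to the vicinity of a single block, while leaving enough freedom between blocks to encode a Boolean formula.
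\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs here are finite, with no loops or multiple edges. A graph \emph{contains} $F$ if one of its induced subgraphs is isomorphic to $F$.

A \emph{hole} is an induced cycle on four or more vertices, and it is \emph{long} if it has five or more. An \emph{antihole} is the complement of a long hole. A \emph{prism} consists of two disjoint triangles and three disjoint paths linking them, called its \emph{rungs}, and has no further edges. It is \emph{odd} if its rungs have odd length. A graph is \emph{Berge} if it contains no odd hole and no complement of one. It is an \emph{Artemis graph} if it contains no odd hole, no antihole and no prism, and it is \emph{weakly chordal} if it contains no long hole and no antihole.

An \emph{even pair} is a pair of non-adjacent vertices that are not the ends of any chordless path of odd length. To \emph{contract} the pair is to replace it with one vertex whose neighborhood is the union of the two neighborhoods. This preserves the chromatic number and perfection~\cite{FU}, and so it leads to combinatorial coloring algorithms. The following classes are due to Meyniel~\cite{Meyniel} and Bertschi~\cite{Bertschi}. A graph is:
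\begin{itemize}
\item \emph{quasi-parity} if for each induced subgraph $H$ with at least two vertices, $H$ or $\overline H$ has an even pair;
\item \emph{strict quasi-parity} if each induced subgraph is complete or has an even pair;
\item \emph{perfectly contractile} if each induced subgraph can be turned into a complete graph by successive contractions of even pairs.
\end{itemize}
Each of these classes includes the next.

A stable set is \emph{strong} if it meets every maximal clique. Following Berge and Duchet~\cite{BD}, a graph is \emph{strongly perfect} if each of its non-empty induced subgraphs has a strong stable set.

All these graphs are perfect. Perfect graphs are exactly the Berge graphs~\cite{CRST}, and can be recognized in polynomial time~\cite{CCLSV}. This paper shows that the four subclasses are harder to recognize, unless $\mathrm P=\mathrm{NP}$.

\subsection*{The main results and the plan of the paper}

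Whether quasi-parity and strict quasi-parity graphs can be recognized in polynomial time among Berge graphs is one of the questions contributed by Maffray to the problem list~\cite{AIM}; see~\cite{survey} for background. Bienstock~\cite{Bienstock} proved that testing a given pair for being even is coNP-complete in general graphs. That result says nothing about Berge graphs, where the test takes polynomial time.

For perfectly contractile graphs, a polynomial-time algorithm was expected. Everett and Reed conjectured that they are the graphs with no odd hole, no antihole and no odd prism (see~\cite{survey}), and Maffray and Trotignon~\cite{MTalg} showed how to recognize the latter in polynomial time. The characterization holds for planar~\cite{LMR}, claw-free~\cite{LM} and bull-free graphs~\cite{FMP}. It also holds for graphs with no prism, by the next theorem, which we use.

\begin{theorem}[\cite{MT}]\label{t:artemis}
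Every Artemis graph is perfectly contractile.
\end{theorem}

Our main result treats the three even pair classes with a single reduction.

\begin{theorem}\label{t:main}
Given an instance $\varphi$ of 3-SAT, one can construct in polynomial time a graph $G_\varphi$ with no odd hole, no antihole and no odd prism, such that:
\begin{itemize}
\item[(1)] if $\varphi$ is unsatisfiable, then $G_\varphi$ is perfectly contractile;
\item[(2)] if $\varphi$ is satisfiable, then $G_\varphi$ is not quasi-parity.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:reco}
Recognizing quasi-parity graphs and recognizing strict quasi-parity graphs are coNP-complete problems, and recognizing perfectly contractile graphs is coNP-hard. This holds even for inputs with no odd hole, no antihole and no odd prism.
\end{theorem}

The graphs in outcome~(2) of Theorem~\ref{t:main} do not obey the characterization proposed by Everett and Reed. The failure of a list of excluded subgraphs would by itself leave room for a longer list that can still be tested efficiently. Theorem~\ref{t:reco} rules out every such list, unless $\mathrm P=\mathrm{NP}$.

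Strongly perfect graphs have been characterized in the claw-free case~\cite{Wang}, and many minimal excluded subgraphs are known~\cite{CDS}. Ho\`ang~\cite{Hoang} proved that finding a strong stable set in an arbitrary graph is NP-hard. Middendorf and Pfeiffer~\cite{MP} proved that recognizing the subclass of perfectly orderable graphs is NP-complete. We know of no earlier hardness result for strong perfection itself.

\begin{theorem}\label{t:strong}
Recognizing strongly perfect graphs is coNP-hard, even for weakly chordal inputs.
\end{theorem}

Our construction resembles the P-graphs of Radovanovi\'c, Trotignon and Vu\v skovi\'c~\cite{RTV}. A P-graph is the line graph of a sparse skeleton together with a special clique. An excluded subgraph can interact with that clique only in a very limited way, and the structure theorem of~\cite{RTV} is obtained by thickening P-graphs. We also attach a line graph, that of a forest, to a special clique. We thicken each vertex of the clique into a small set, and we make the attachment almost complete. Excluded subgraphs can still be localized (Lemma~\ref{l:local}), and the missing edges encode the formula. In Theorem~\ref{t:main}, the position of these missing edges is guided by work of Maffray~\cite{Maffray}, who finds even pairs at the ends of the strips of a thickened prism. The outcome contrasts with~\cite{RTV}: unless $\mathrm{NP}=\mathrm{coNP}$, none of our four classes has a structure theorem that yields short, efficiently checkable certificates of membership.

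Section~\ref{sec:def} defines our composite graphs, which we call assemblies. Section~\ref{sec:prop} locates their holes, antiholes and prisms. Section~\ref{sec:even} studies their even pairs. Theorems~\ref{t:main} and~\ref{t:reco} are proved in Section~\ref{sec:main}, and Theorem~\ref{t:strong} in Section~\ref{sec:strong}.

\subsection*{Terminology and notation}

We write a path or a hole as the list of its vertices. A path is \emph{odd} or \emph{even} according to its number of edges. We write $N(x)$ for the neighborhood of $x$ and $N[x]$ for $N(x)\cup\{x\}$. A vertex is \emph{complete} to a set if it is adjacent to all its members. An induced subgraph is often identified with its vertex set.

A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph. A \emph{skew partition} of $F$ is a partition $(X,Y)$ of $V(F)$ such that $F[X]$ and $\overline F[Y]$ both have at least two components~\cite{Chvatal}.

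If $x,y$ are non-adjacent and $N(x)\subseteq N(y)$, then every chordless path between them has length~2. So they form an even pair, and contracting it amounts to deleting $x$.

\section{Definition of assemblies}\label{sec:def}

A \emph{block} is a graph whose vertices are divided into \emph{anchors}, \emph{tips} and \emph{body vertices}, such that the anchors form a clique and all neighbors of a tip are body vertices. Anchors and tips are the \emph{feet} of the block. (The word ``block'' does not refer to 2-connectivity in this paper.)

An \emph{assembly} is a graph whose vertex set is partitioned into induced blocks so that the following hold for every ordered pair $(B,B')$ of distinct blocks.
\begin{itemize}
\item[(A1)] No body vertex of $B$ is adjacent to a body vertex of $B'$.
\item[(A2)] There is at most one non-adjacent pair $(x,y)$ with $x$ a foot of $B$ and $y$ a vertex of $B'$. If it exists, then $x$ is a tip and $y$ is a body vertex.
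\end{itemize}
A non-adjacent pair as in (A2) is a \emph{gap}. Feet of different blocks are always adjacent, so the feet form a thickened clique. An anchor is complete to everything outside its block. An induced subgraph of an assembly is an assembly, with each vertex keeping its role.

We now describe the blocks used for even pairs. Let $W$ be the block made of two adjacent anchors $a,a'$ and two disjoint \emph{wings}. A wing has five body vertices, named $p,c,c',p',d$, and two tips. The edges incident with a wing are
\[
ap,\quad pc,\quad cc',\quad c'p',\quad p'a',\quad cd,\quad c'd,
\]
together with an edge from $d$ to each tip of the wing. Thus $a\,p\,c\,c'p'a'$ is a hole and $cc'd$ is a triangle. Exchanging all primed and unprimed names is a symmetry of $W$.

A block $B$ with set of anchors $A$ is \emph{winged} if its vertex set is partitioned into sets $U$ and $J$ such that:
\begin{itemize}
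\item $B[U]$ is an induced subgraph of $W$, each vertex keeping its name and role;
\item $J$ consists of body vertices, and there is no edge between $J$ and $U\sm A$;
\item $B[A\cup J]$ is an Artemis graph.
\end{itemize}
The set $J$ is the \emph{residue}. It will hold what is left of a wing after contractions. An assembly is \emph{winged} if all its blocks are, and this property passes to induced subgraphs.

A wing is \emph{intact} if its five body vertices, at least one of its tips, and both anchors of its block are present. A \emph{lock} in a winged assembly is a non-empty set $L$ of tips such that:
\begin{itemize}
\item the tips in $L$ belong to pairwise distinct intact wings;
\item in each of these wings, each of $c$ and $c'$ forms a gap with some tip in $L$.
\end{itemize}
A non-empty winged assembly is \emph{tight} if every block has an empty residue and two intact wings, every wing has exactly one tip, and the body vertices that lie in gaps are exactly those named $c$ or $c'$.

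We shall see that a winged assembly without a lock is perfectly contractile, and that a tight assembly is not quasi-parity.

\section{Properties of assemblies}\label{sec:prop}

\begin{lemma}\label{l:basic}
Let $F$ be a long hole, an antihole or a prism. Then:
\begin{itemize}
\item[(1)] $F$ is 2-connected, and every vertex of $F$ is non-adjacent to at least two others;
\item[(2)] there are no distinct vertices $x,y$ with $N(x)\subseteq N[y]$;
\item[(3)] $F$ has no skew partition and no clique cutset.
\end{itemize}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow by inspection. By (1), a clique cutset would have at least two vertices, and would give a skew partition. So suppose that $(X,Y)$ is a skew partition. Then $Y$ is the disjoint union of non-empty sets $Y_1,Y_2$ with all edges between them present.

If $F$ is a long hole, then $Y$ consists of two or three consecutive vertices, so $F[X]$ is a path, a contradiction. Having a skew partition is invariant under complementation, so $F$ is not an antihole either.

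Hence $F$ is a prism. Suppose that $Y_1=\{y\}$. The graph $F\sm N[y]$ is connected, and by (2) every neighbor of $y$ has a neighbor in it. So $F[X]$ is connected, a contradiction. By symmetry, both $Y_1$ and $Y_2$ have at least two vertices. No two vertices of a prism have three common neighbors, so $Y$ is the vertex set of a cycle of length~4. Such a cycle is formed by two rungs of length~1. Then $F[X]$ is the third rung, a contradiction.
\end{proof}

\begin{lemma}\label{l:local}
Let $F$ be a long hole, an antihole or a prism contained in an assembly. Then there is a block $B$ such that $F\sm B$ is a stable set of body vertices.
\end{lemma}

\begin{proof}
Let $X$ be the set of body vertices in $F$, and $Y$ the set of feet in $F$.

\medskip\noindent{\bf Case 1:} $X$ is included in a block $B$.

\medskip\noindent We show that $F\subseteq B$. Suppose that $F$ meets another block $B'$, and let $Y'=F\cap B'$, which is a set of feet. By (A2), at most one edge is missing between $Y'$ and $F\sm Y'$, and its end in $Y'$ is a tip. If $Y'$ is a clique, then its vertices contradict Lemma~\ref{l:basic}(1). So $Y'$ has non-adjacent vertices $x,y$, and at least one of them is a tip. We may name them so that $x$ is a tip and $y$ is complete to $F\sm Y'$. As $x$ has no neighbor in $Y'$, all its neighbors in $F$ are adjacent to $y$. This contradicts Lemma~\ref{l:basic}(2).

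\medskip\noindent{\bf Case 2:} $X$ meets at least two blocks.

\medskip\noindent By (A1), $F[X]$ is disconnected, and so $Y\neq\emptyset$. If $Y$ met two blocks, then $(X,Y)$ would be a skew partition. Hence $Y$ is included in a block $B$, and $F\sm B$ consists of body vertices. Suppose that two of them, $w$ and $w'$, are adjacent. They lie in the same block by (A1). By (A2) one of them, say $w$, is complete to $Y$. The set $X\sm\{w\}$ still meets two blocks, so $(X\sm\{w\},Y\cup\{w\})$ is a skew partition, a contradiction.
\end{proof}

In a winged block, call the anchors, the tips and the vertices named $c,c'$ \emph{white}, and call the vertices named $p,p',d$ \emph{black}. When one block is under consideration, all body vertices of the other blocks count as black.

\begin{lemma}\label{l:class}
A winged assembly contains no odd hole, no antihole and no odd prism. If it has no intact wing, then it is an Artemis graph.
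\end{lemma}

\begin{proof}
Let $F$ be an odd hole, an antihole or a prism in a winged assembly $G$. We show that $F$ is a prism with a rung of length~2, and that some wing is intact. Let $B$ be given by Lemma~\ref{l:local}, let $Z=F\sm B$, and let $A,U,J$ be as in the definition of a winged block.

The neighbors of $J$ in $F$ lie in $A\cup J$, and $A$ is a clique. If $F$ met $J$, then Lemma~\ref{l:basic}(3) would give $F\subseteq A\cup J$, which is impossible. So $F$ is contained in $G'=G[U\cup Z]$. The only edges of $G'$ with ends of the same color are $aa'$ and the edges $cc'$.

Let $H$ be a hole of $G'$. If $H$ uses an edge $cc'$, then it avoids the vertex $d$ of that wing, and so $H=a\,p\,c\,c'p'a'$. Suppose that $H$ uses $aa'$. It avoids $Z$, whose vertices are adjacent to both anchors. Hence it avoids the tips, and therefore the vertices $d$. So again $H=a\,p\,c\,c'p'a'$ for some wing. Along any other hole the colors alternate. Thus $F$ is not an odd hole.

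It follows that $F$ has two disjoint triangles, whose vertices have degree at least 3 in $F$. Every triangle has two vertices of the same color, so one of these triangles is $cc'd$ for some wing. By the degree condition, $F$ includes $p$, $p'$ and a tip of that wing. Since $p$ has degree at most~2 in $G'$, $F$ is a prism and not an antihole. Also $a,a'\in F$, so the wing is intact. A hole in a prism consists of two rungs and one edge from each triangle. The only edges of the hole $a\,p\,c\,c'p'a'$ that lie in triangles of $G'$ are $aa'$ and $cc'$. So $a\,p\,c$ is a rung of $F$.
\end{proof}

\section{Even pairs in winged assemblies}\label{sec:even}

\begin{lemma}\label{l:tight}
A tight assembly has no even pair.
\end{lemma}

\begin{proof}
Let $x,y$ be non-adjacent vertices. We find an odd chordless path between them. The tip of a wing is denoted by $b$. In the first two cases $x,y$ lie in one block $B$, and $w$ is a vertex named $d$ in another block. Note that the neighbors of $w$ in $B$ are exactly the feet of $B$.

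\medskip\noindent{\bf Case 1:} $x$ and $y$ lie in the union of one wing of $B$ and the anchors of $B$.

\medskip\noindent Let $\beta$ be a tip that forms a gap with the vertex $c$ of this wing. By (A2), $\beta$ is complete to $B\sm\{c\}$. The eight vertices under consideration have 19 non-adjacent pairs. Up to exchanging primed and unprimed names, they all appear below, each with an odd chordless path.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
a,b & a\,a'p'c'd\,b & b,p & b\,d\,c\,p\\
a,c & a\,\beta\,c'c & b,c & b\,\beta\,c'c\\
a,c' & a\,p\,c\,c' & p,p' & p\,c\,c'p'\\
a,d & a\,p\,c\,d & p',c & p'\beta\,d\,c\\
a,p' & a\,w\,b\,d\,c'p' & p,d & p\,a\,a'p'c'd
\end{array}
\]

\medskip\noindent{\bf Case 2:} $x$ and $y$ lie in different wings of $B$.

\medskip\noindent Use subscript 1 for the wing of $x$ and subscript 2 for that of $y$. Suppose that $x,y$ have different colors. Follow a shortest path from $x$ to $b_1$ in the first wing, then $b_1w\,b_2$, then a shortest path from $b_2$ to $y$ in the second wing. This path is chordless and its colors alternate, so it is odd.

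Suppose that $x,y$ have the same color. In each of the chordless paths
\[
b_1d_1c_1p_1\,a\,a'\,p'_2c'_2d_2b_2,\qquad
p_1c_1c'_1p'_1\,a'\,w\,b_2d_2c_2p_2,
\]
exactly one edge has ends of the same color. The first path and its image under the symmetry provide an odd subpath from $x$ to $y$, unless $(x,y)$ is one of $(p_1,p_2)$, $(c_1,c_2)$, $(p'_1,p'_2)$, $(c'_1,c'_2)$. These four pairs are handled by the second path and its image.

\medskip\noindent{\bf Case 3:} $x$ and $y$ lie in different blocks.

\medskip\noindent Either the pair is a gap, or both vertices are body vertices. We may assume that $x$ is a body vertex, and that $y$ is named $d$ only if $x$ is too. Names now refer to the wing and block of $y$. Up to symmetry $y$ is one of $b,c,p,d$. In the first three cases take, respectively,
\[
x\,a\,p\,c\,d\,b,\qquad x\,a\,p\,c,\qquad x\,a'p'c'c\,p.
\]
In the last case take $x\,a\,\hat a\,y$, where $\hat a$ is an anchor of the block of $x$.
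\end{proof}

\begin{lemma}\label{l:cotight}
The complement of a tight assembly has no even pair.
\end{lemma}

\begin{proof}
Let $G$ be a tight assembly. If $u\,x\,y\,v$ is a chordless path of $G$, then $x\,v\,u\,y$ is a chordless path of $\overline G$. So it suffices to show that every edge $xy$ of $G$ is the middle edge of a chordless path of length~3.

An edge inside a block lies on one of the holes $a\,p\,c\,c'p'a'$, $a\,p\,c\,d\,b\,w$ and $a'p'c'd\,b\,w$ for some wing, where $w$ is a vertex named $d$ in another block. So it has the required property.

Suppose that $x,y$ are feet of different blocks. Vertices named $p,p',d$ lie in no gap, and every foot is non-adjacent to one of them in its own block. Let $u$ be such a non-neighbor of $y$, and $v$ such a non-neighbor of $x$. By (A1), $u\,x\,y\,v$ is chordless.

Finally, let $x$ be a foot of a block $B$, and $y$ a body vertex of another block. Names refer to $B$. If $x$ is a tip, take $d\,x\,y\,a$, with $d$ in the wing of $x$. If $x$ is an anchor, say $x=a$, then by (A2) one of the two tips of $B$, say $b$, is adjacent to $y$. Take $p\,x\,y\,b$.
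\end{proof}

The next lemma is used to certify even pairs.

\begin{lemma}\label{l:paths}
In a winged assembly, let $B$ be a block that has the anchor $a$. Let $y$ be a vertex in a wing of $B$ that is either a tip, or a body vertex lying in no gap. Then every chordless path of length at least 3 from $a$ to $y$ has one of the forms
\[
a\,p\,c\ldots y,\qquad a\,a'p'\ldots y,\qquad a\,w\,b\ldots y,
\]
where $w\notin B$, $b$ is a tip, and all vertices from the third one on lie in the wing of $y$.
\end{lemma}

\begin{proof}
The feet of the other blocks are adjacent to both $a$ and $y$, so the path avoids them. From the third vertex on, the path avoids $N[a]$. Hence that part lies in $B$ and has no anchor, so it lies in the wing of $y$. The second vertex is a neighbor of $a$ that has a neighbor in this wing. It is therefore $p$, $a'$, or a body vertex of another block. The third vertex is then $c$, $p'$ or a tip, respectively.
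\end{proof}

\begin{lemma}\label{l:contract}
A winged assembly with no lock is perfectly contractile.
\end{lemma}

\begin{proof}
Let $G$ be a winged assembly with no lock. Its induced subgraphs have no lock either, so it suffices to contract $G$ to a complete graph. We use induction on $|V(G)|$. If no wing is intact, then Lemma~\ref{l:class} and Theorem~\ref{t:artemis} apply. Otherwise, we contract one or two even pairs and obtain a winged assembly with no lock.

Some steps move the body vertices of a wing into the residue. By Lemma~\ref{l:basic}(3), gluing two Artemis graphs along a clique gives an Artemis graph. So such a move is legitimate when the wing has no tip left and its body vertices, together with the anchors, induce an Artemis graph.

\medskip\noindent{\bf Case 1:} Some wing has two tips $b_1,b_2$.

\medskip\noindent Let $B$ be their block, and let $P$ be a chordless path of length at least 3 from $b_1$ to $b_2$. It avoids their common neighbors, which include $d$ and all feet outside $B$. So for $i=1,2$, the neighbor $w_i$ of $b_i$ on $P$ is a body vertex outside $B$ that forms a gap with $b_{3-i}$. By (A2), $w_1$ and $w_2$ lie in different blocks, so they are non-adjacent. Let $z$ be the third vertex of $P$. As $z$ is not adjacent to $b_1$, by (A2) it is not in the block of $w_1$. Hence $z$ is a foot of $B$ other than $b_1,b_2$. By (A2) again, $z$ is adjacent to $w_2$, so $P$ has length~4. Thus $\{b_1,b_2\}$ is an even pair.

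Contract it, and regard the new vertex as a tip of the same wing. No vertex forms a gap with both $b_1$ and $b_2$, so the new tip lies in no gap. If the resulting winged assembly had a lock, then that lock would have some other tip, and discarding the new tip from it would leave a lock of $G$.

\medskip
From now on, every wing has at most one tip. In the remaining cases, every gap and every intact wing of the new assembly is a gap or an intact wing of $G$. So no lock is created.

\medskip\noindent{\bf Case 2:} Some wing that is not intact has a tip $b$ lying in a gap.

\medskip\noindent Let $B$ be the block of $b$.

\medskip\noindent{\bf Case 2.1:} $B$ has an anchor.

\medskip\noindent Since the wing is not intact, we may assume by symmetry that $a$ is present and that one of $a',p',c',d$ is absent. By Lemma~\ref{l:paths}, the only possible chordless path of length at least 3 from $a$ to $b$ is $a\,p\,c\,d\,b$. So $\{a,b\}$ is an even pair. Contracting it deletes $b$, and adds the edge $ad$ if $d$ is present.

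Consider the graph now induced by the anchors and the body vertices of this wing. Its only possible triangle is $cc'd$. Its only possible holes are $a\,p\,c\,c'p'a'$, $a\,p\,c\,d$ and $a\,a'p'c'd$, and a vertex of the last one is absent. So it is an Artemis graph, and we move the wing into the residue.

\medskip\noindent{\bf Case 2.2:} $B$ has no anchor, and has a second tip $b^*$.

\medskip\noindent The tips $b,b^*$ lie in different wings and are the only feet of $B$. Suppose that a chordless path of length at least 3 joins them. Its interior has no foot, so by (A1) it lies among the body vertices of a single block. That block is not $B$, since $B$ has no path between its wings. But then the first and last interior vertices give two gaps that contradict (A2). Hence $\{b,b^*\}$ is an even pair.

Contract it. The new vertex is complete to everything outside $B$, and we make it the anchor $a$. It has no neighbor in the residue. Together with the body vertices of both wings, it induces a graph with no hole, which is an Artemis graph. We move both wings into the residue.

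\medskip\noindent{\bf Case 2.3:} $b$ is the only foot of $B$.

\medskip\noindent Let $(b,x)$ be a gap. Every neighbor of $x$ is in the block of $x$ or is a foot outside $B$. By (A2), $N(x)\subseteq N(b)$. So $\{b,x\}$ is an even pair, and contracting it gives $G\sm\{x\}$.

\medskip\noindent{\bf Case 3:} Every tip that lies in a gap belongs to an intact wing.

\medskip\noindent The set of all tips of intact wings is non-empty and is not a lock. Hence some intact wing has a vertex $c$ or $c'$ that lies in no gap, and by symmetry we may assume that it is $c$. Let $b$ be the tip of this wing. By Lemma~\ref{l:paths}, every chordless path of length at least 3 from $a$ to $c$ is $a\,a'p'c'c$ or has the form $a\,w\,b\,d\,c$. So $\{a,c\}$ is an even pair. Contracting it deletes $c$ and adds the edges $ac'$ and $ad$.

Now $N(b)\subseteq N(a)$, so a second contraction deletes $b$. The graph induced by $a,a',p,p',c',d$ has just one triangle, $ac'd$, and just one hole, $a\,a'p'c'$. It is an Artemis graph, and we move $p,p',c',d$ into the residue.
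\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:reco}}\label{sec:main}

Here and in the next section, $\varphi$ is an instance of 3-SAT with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$. We may assume that no variable occurs twice in a clause and, by repeating clauses, that $m\geq 4$. Indices of clauses are taken modulo $m$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The graph $G_\varphi$ is a winged assembly with one block for each variable and one for each clause. Every block has an empty residue and two intact wings, called first and second. In the block of $x_i$, the first wing has two tips, which we identify with the literals $x_i$ and $\neg x_i$. All other wings have one tip. Let $t_j$ be the tip of the first wing in the block of $C_j$. The gaps are as follows.
\begin{itemize}
\item In the first wing of the block of $C_j$, the vertex $c$ forms a gap with each literal of $C_j$, and $c'$ forms a gap with $t_{j+1}$.
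\item In the second wing of the block of $C_j$, the vertices $c$ and $c'$ form gaps with $t_{j+2}$ and $t_{j+3}$, respectively.
\item In the block of $x_i$, the four vertices named $c$ or $c'$ form gaps with $t_1,t_2,t_3,t_4$, respectively.
\end{itemize}
The edges between blocks are then determined by (A1) and (A2). The gaps whose body vertex lies in a given block have their tips in pairwise distinct other blocks, so (A2) does hold. The graph has $15n+14m$ vertices. By Lemma~\ref{l:class}, it contains no odd hole, no antihole and no odd prism.

To prove (1), suppose that $G_\varphi$ is not perfectly contractile. By Lemma~\ref{l:contract} it has a lock $L$. Every vertex named $c'$ lies in exactly one gap, whose tip is one of $t_1,\ldots,t_m$. Since $L$ is non-empty, it includes some $t_j$. Moreover, if $t_j\in L$, then $L$ includes $t_{j+1}$ and a literal of $C_j$. Hence $L$ includes a literal of every clause. It never includes both $x_i$ and $\neg x_i$, because they belong to the same wing. So $\varphi$ is satisfiable.

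To prove (2), take a satisfying assignment and delete the $n$ false literals. Every wing now has exactly one tip. Since each clause has a true literal, every vertex named $c$ or $c'$ still lies in a gap. So this induced subgraph is a tight assembly. By Lemmas~\ref{l:tight} and~\ref{l:cotight}, neither it nor its complement has an even pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reco}]
By Theorem~\ref{t:main}, $G_\varphi$ belongs to any one of the three classes if and only if $\varphi$ is unsatisfiable. This proves hardness.

It remains to certify that a graph $G$ is not quasi-parity, or not strict quasi-parity. If $G$ is not Berge, then an odd hole or the complement of one is a certificate, since neither has an even pair. If $G$ is Berge, then the certificate is an induced subgraph $H$ that violates the definition. Both $H$ and $\overline H$ are Berge. Two non-adjacent vertices of a Berge graph form an even pair exactly when adding a vertex adjacent only to them leaves the graph Berge. So the certificate can be checked in polynomial time with the algorithm of~\cite{CCLSV}.
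\end{proof}

\section{Proof of Theorem \ref{t:strong}}\label{sec:strong}

We use assemblies whose blocks have no anchors. The following lemma extends a stable set from one block to the whole graph.

\begin{lemma}\label{l:lift}
Let $B$ be a block of an assembly $H$, and suppose that $B$ has a foot. Let $\Gamma$ be the set of body vertices of $B$ that lie in gaps. Suppose that $B$ has a stable set $S_0$ that includes all feet of $B$ and meets every maximal clique of $B\sm X$, for every $X\subseteq\Gamma$. Then $H$ has a strong stable set.
\end{lemma}

\begin{proof}
Let $S_1$ be the set of vertices outside $B$ that are adjacent to no foot of $B$. By (A2) these are body vertices, at most one from each block. By (A1), $S=S_0\cup S_1$ is stable. Let $Q$ be a maximal clique of $H$.

Suppose first that $Q\sm B$ consists of feet. Let $X$ be the set of vertices of $B$ that have a non-neighbor in $Q\sm B$. Then $X\subseteq\Gamma$, and $Q\cap B$ is a maximal clique of $B\sm X$. So $Q$ meets $S_0$.

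Otherwise $Q$ has a body vertex in a block $B'\neq B$, and by (A1) all its body vertices lie in $B'$. We may assume that $Q$ has no foot of $B$. By maximality, each foot of $B$ forms a gap with a vertex of $Q\cap B'$. By (A2), $B$ has only one foot, and its non-neighbor in $Q$ belongs to $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strong}]
We build an assembly $G$ from $\varphi$, with the following blocks and gaps.
\begin{itemize}
\item The block of $C_j$ has a tip $t_j$ and two body vertices $q_j,q'_j$. Its only edge is $q_jq'_j$.
\item The block of $x_i$ has two tips $u_0,u_1$, identified with the literals $\neg x_i,x_i$. Its body vertices induce two disjoint paths $p_0c_0d_0$ and $p_1c_1d_1$, with no edge between them. Its other edges are $p_ku_0$, $p_ku_1$ and $c_ku_{1-k}$, for $k=0,1$.
\item The vertex $q_j$ forms a gap with each literal of $C_j$, and $q'_j$ forms a gap with $t_{j+1}$. In each variable block, $c_0$ forms a gap with $t_1$, and $c_1$ with $t_2$.
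\end{itemize}
Condition (A2) holds, and $G$ has $8n+3m$ vertices. The theorem follows from three claims.

\medskip\noindent{\bf Claim 1.} $G$ is weakly chordal.

\medskip\noindent{\it Proof of Claim 1.} Let $F$ be a long hole or an antihole in $G$. By Lemma~\ref{l:local}, $F\subseteq B\cup Z$ for a block $B$ and a stable set $Z$ of body vertices outside $B$. If $B$ is a clause block, then $B\cup Z$ induces a forest. So $B$ is a variable block. Every vertex of $F$ has two non-adjacent neighbors in $F$. Hence $F$ avoids $d_0,d_1$, and then also $c_0,c_1$. What remains of $B\cup Z$ is a bipartite graph with $\{u_0,u_1\}$ as one side, and it contains no long hole and no antihole. This proves Claim~1.

\medskip\noindent{\bf Claim 2.} If $\varphi$ is satisfiable, then $G$ is not strongly perfect.

\medskip\noindent{\it Proof of Claim 2.} Take a satisfying assignment, and obtain $H$ by deleting the false literals. Suppose that $S$ is a strong stable set of $H$. The feet of $H$ form a clique, so $S$ has at most one foot. Let $B$ be the block of that foot, or any clause block if $S$ has no foot. By (A1), a clique that has a body vertex of $B$ can meet $S$ only inside $B$.

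Suppose that $B$ is the block of $C_j$, and let $\ell$ be a true literal of $C_j$. A maximal clique that includes $\{q_j,t_{j+1}\}$ meets $B$ only in $q_j$. One that includes $\{q'_j,\ell\}$ meets $B$ only in $q'_j$. So $q_j,q'_j\in S$, a contradiction.

Hence $B$ is a variable block. By symmetry, $u_0\in S$ and $u_1$ was deleted. A maximal clique that includes $\{p_0,c_0\}$ has no other vertex in $B$. As $p_0$ is adjacent to $u_0$, we get $c_0\in S$. A maximal clique that includes $\{d_0,t_1\}$ meets $B$ only in $d_0$. So $d_0\in S$, a contradiction. This proves Claim~2.

\medskip\noindent{\bf Claim 3.} If $G$ is not strongly perfect, then $\varphi$ is satisfiable.

\medskip\noindent{\it Proof of Claim 3.} Let $H$ be a non-empty induced subgraph with no strong stable set. We view $H$ as an assembly, and note that Lemma~\ref{l:lift} applies to none of its blocks. Forests have strong stable sets, and the body vertices induce a forest. So $H$ has a foot.

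First, no variable block has both its tips in $H$. Otherwise let $S_0=\{u_0,u_1,d_0,d_1\}\cap H$. A clique of the block that avoids $S_0$ is a subset of $\{p_k,c_k\}$ for some $k$, and can be extended by $u_{1-k}$. So Lemma~\ref{l:lift} would apply.

Second, $H$ includes some $t_j$. Otherwise some variable block has exactly one tip in $H$, say $u_0$, and none of its body vertices lies in a gap of $H$. Let $S_0=\{u_0,c_0,d_1\}\cap H$ if $c_0\in H$, and let $S_0=\{u_0,d_0,d_1\}\cap H$ if not. Consider a clique of the block that avoids $S_0$. Either it is a subset of $\{p_0\}$ or of $\{p_1,c_1\}$, and can be extended by $u_0$, or it is $\{d_0\}$ with $c_0\in H$, and can be extended by $c_0$. Again Lemma~\ref{l:lift} would apply.

Third, if $t_j\in H$, then $q_j$ and $q'_j$ both belong to $H$ and lie in gaps of $H$. Indeed, if one of them is absent, then Lemma~\ref{l:lift} applies with $S_0=\{t_j,q_j,q'_j\}\cap H$. If both are present and one of them, $q$, lies in no gap, then it applies with $S_0=\{t_j,q\}$.

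By the third statement, whenever $H$ includes $t_j$, it also includes $t_{j+1}$ and a literal of $C_j$. By the second, $H$ therefore includes a literal of every clause. By the first, these literals can all be made true. This proves Claim~3.
\end{proof}

For perfectly contractile graphs and for strongly perfect graphs we have proved hardness only. We do not know whether these two recognition problems belong to coNP.

\end{document}
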